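\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[capitalise,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\sfk}{\mathsf k}
\newcommand{\m}{\mathbf m}
\newcommand{\RR}{\mathbb R}
\newcommand{\st}{\colon}
\newcommand{\tuple}[1]{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Collapsibility is not bounded by the Leray number}
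\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $d$-collapsible simplicial complex is $d$-Leray, and for $d=1$ both conditions describe quasi-forests. In this paper we show that for $d\ge 2$ there is no converse, however much the parameter is allowed to grow. More precisely, for every $c$ we construct a flag complex that is $2$-Leray over every field and in which each face with at most $c$ vertices lies in at least two facets. Such a complex is not $c$-collapsible. We then determine all pairs of integers that occur as the Leray and collapsibility numbers of a complex. Our complexes are nerves of good covers in $\RR^3$, so Wegner's conjecture on good covers fails there with any bound in place of the dimension. They also give edge ideals of regularity three with arbitrarily large v-number, and monomial ideals of projective dimension two whose Lyubeznik resolutions are all arbitrarily long.
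\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:introduction}

Much of what is known about intersections of convex sets can be read off from the nerve of the family. Wegner~\cite{W} singled out two properties of these nerves. The nerve of finitely many convex sets in $\RR^d$ is {\bf $d$-collapsible}: it can be dismantled by repeatedly deleting a face that has at most $d$ vertices and lies in a single facet. Every $d$-collapsible complex is in turn {\bf $d$-Leray}: its induced subcomplexes have no homology in degrees $d$ and higher. Both properties have become standard hypotheses in Helly-type theorems~\cite{KM,KL}; see \cite{T3} for a survey. The second is also algebraic, since the least such $d$ is the regularity of the Stanley--Reisner ring.

For $d=1$ the two properties agree. For $d=2$ they do not, as triangulations of the dunce hat show. The widest gap known to us is due to Matou\v sek and Tancer~\cite{MT}, who used joins to produce $2d$-Leray complexes that are not $(3d-1)$-collapsible. They also studied the gap between collapsibility and representability by convex sets, which Tancer~\cite{T1} later showed to be unbounded. The corresponding question for the other gap has, to our knowledge, remained open.

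\begin{question}
Is there a function $f$ such that every $d$-Leray simplicial complex is $f(d)$-collapsible?
\end{question}

We show that the answer is no, already for $d=2$. Call a face {\bf free} if it lies in exactly one facet. Our main result, \cref{t:main}, gives for every $c$ a $2$-Leray flag complex $\D_c$ with no free face of at most $c$ vertices. In particular, not even the first step of a $c$-collapsing of $\D_c$ is possible.

The case $c=1$ already shows the idea. Take two triangles that share an edge. The only free vertices of this block are its two tips. Now take many copies of the block, and use each tip as an endpoint of the shared edge in some other copy. No vertex is free any longer. If the pattern of identifications is a graph without short cycles, then the new complex looks like a tree of blocks near each of its vertices, and all the homology that has been created lies in degree one. In general, a block is the join of $\D_c$ with a large simplex, and each facet of each copy of $\D_c$ is placed inside the simplex of another block. This raises the size of the smallest free face by one and creates no homology above degree one.

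Our approach has a parallel in the work of Cooper, El Khoury, Faridi, Mayes-Tang, Morey, \c Sega and Spiroff~\cite{C} on powers of square-free monomial ideals. They assemble a quasi-tree from a base and layers of leaves. Their key observation is that, on such a complex, the acyclicity needed in each multidegree to support a resolution comes down to connectivity \cite[Theorem~3.6]{C}, which extends a result of Faridi~\cite{F}. Our gluing criterion is similar, with two differences. The pieces that we glue are entire resolutions rather than simplices, and we ask for a tree in every multidegree except the top one. The cycles that remain in the top multidegree can be filled with two-dimensional cells. This lets us iterate the gluing as often as we like without lengthening the resolution. Raising a parameter by amalgamating copies along a structure of large girth is a classical device in graph coloring~\cite{De,NR}, and we borrow it from there.

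The complexes $\D_c$ bear on two other lines of work. Wegner~\cite{W} conjectured that nerves of good covers in $\RR^d$ are $d$-collapsible, and Tancer~\cite{T2} disproved this for $d\ge2$. We show in \cref{t:cover} that in $\RR^3$ there is no bound at all. In commutative algebra, the size of the smallest free face is the v-number of the Stanley--Reisner ideal~\cite{CSTVV,JV}. Civan~\cite{Ci} used the link with collapsibility to show that the v-number of an edge ideal can exceed its regularity by any amount, but in his examples the regularity grows as well. \cref{c:ideals} shows that it can be held fixed.

Here is the plan of the paper. \cref{sec:background} recalls collapses and cellular resolutions. In \cref{sec:graphs} we prove the gluing criterion (\cref{t:criterion}). \cref{sec:wreath} defines the complex $\G\wr D$ and describes its facets and free faces. In \cref{sec:main} we iterate this construction, prove \cref{t:main}, and draw the algebraic consequences. \cref{sec:bounds} determines the possible pairs of Leray and collapsibility numbers and bounds the gap in terms of the size of the complex. Finally, \cref{sec:covers} treats good covers.

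%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Collapses and Cellular Resolutions}
\label{sec:background}

Fix a field $\sfk$. All complexes are finite. The empty set is a face of every simplicial complex except the {\bf void} complex, which has no faces. We write $\tuple{F_1,\dots,F_m}$ for the complex with facets $F_1,\dots,F_m$.

\begin{definition}
Let $\D$ be a non-void simplicial complex with vertex set $V$.
\begin{enumerate}
\item The {\bf induced subcomplex} on $W\subseteq V$ is $\D|_W=\{\rho\in\D\st\rho\subseteq W\}$. For $v\in V$ we write $\D\setminus v$ for $\D|_{V\setminus\{v\}}$.
\item The {\bf link} of $v\in V$ is $\lk_\D(v)=\{\rho\in\D\setminus v\st\rho\cup\{v\}\in\D\}$.
\item $\D$ is {\bf flag} if every set of pairwise adjacent vertices is a face.
\item The {\bf Leray number} $\lambda(\D)$ is the least $d\ge0$ such that $\widetilde H_i(\D|_W;\sfk)=0$ for all $i\ge d$ and all $W\subseteq V$.
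\item A face is {\bf free} if it is contained in exactly one facet, possibly itself. We let $\phi(\D)$ be the least number of vertices of a free face.
\item A {\bf $d$-collapse} removes all faces containing a given free face with at most $d$ vertices. The {\bf collapsibility number} $\gamma(\D)$ is the least $d$ such that a sequence of $d$-collapses turns $\D$ into the void complex.
\end{enumerate}
\end{definition}

Thus $\D$ is $d$-Leray when $\lambda(\D)\le d$, and it is $d$-collapsible when $\gamma(\D)\le d$. Clearly $\phi(\D)\le\gamma(\D)$.

\begin{theorem}[{\bf Wegner \cite{W}}]\label{t:wegner}
For every non-void simplicial complex $\D$ we have $\lambda(\D)\le\gamma(\D)$, with equality if $\lambda(\D)\le1$.
\end{theorem}

Indeed, a $0$-Leray complex is a simplex, and a $1$-Leray complex is the clique complex of a chordal graph, that is, a quasi-forest~\cite{HHZ}.

\begin{example}\label{e:cross}
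For $d\ge1$, let $O_d$ be the boundary of the $d$-dimensional cross-polytope. It is a flag sphere of dimension $d-1$, so $\lambda(O_d)\ge d$. Its faces have at most $d$ vertices and can be removed one facet at a time, so $\gamma(O_d)\le d$. Hence $\lambda(O_d)=\gamma(O_d)=d$.
\end{example}

The next two facts are standard (see \cite{W,T4}). We include the short proofs.

\begin{lemma}\label{l:standard}
Let $\D$ be a non-void simplicial complex with vertex set $V$.
\begin{enumerate}
\item[(i)] $\gamma(\D|_W)\le\gamma(\D)$ for all $W\subseteq V$.
\item[(ii)] $\gamma(\D)\le\max\{\gamma(\D\setminus v),\,\gamma(\lk_\D(v))+1\}$ for all $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), restrict a collapsing sequence of $\D$ to $W$. A step that uses a free face $\rho\not\subseteq W$ changes nothing. If $\rho\subseteq W$ and $F$ is the only facet containing $\rho$, then $F\cap W$ is the only facet of the restricted complex containing $\rho$, so the step is again a collapse.

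For (ii), suppose that the free faces $\rho_1,\dots,\rho_t$ collapse $\lk_\D(v)$ to the void complex. Then $\rho_1\cup\{v\},\dots,\rho_t\cup\{v\}$ collapse $\D$ to $\D\setminus v$.
\end{proof}

Now let $S=\sfk[x_v\st v\in V]$. For a facet $F$ of $\D$ set
$$P_F=(x_v\st v\notin F)\quad\text{and}\quad \m_F=\prod_{v\notin F}x_v .$$
The {\bf Stanley--Reisner ideal} of $\D$ is $I_\D=\bigcap_F P_F$, and its {\bf Alexander dual} $J_\D$ is the ideal minimally generated by the monomials $\m_F$. Hochster's formula and Terai's duality theorem \cite[Corollary~5.12 and Theorem~5.59]{MS} give
\begin{equation}\label{e:duality}
\lambda(\D)=\reg(S/I_\D)=\pd(J_\D).
\end{equation}

We will bound $\pd(J_\D)$ by exhibiting a resolution. Let $X$ be a regular cell complex whose vertices are labeled by the generators of a monomial ideal $J$, and label each cell by the least common multiple of the labels of its vertices. Then $X$ {\bf supports a free resolution} of $J$ if its homogenized cellular chain complex is a free resolution of $J$. In that case $\pd(J)\le\dim X$.

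\begin{theorem}[{\bf Criterion for a cell complex to support a resolution \cite{BPS,BS}}]\label{t:BS}
The complex $X$ supports a free resolution of $J$ if and only if, for every monomial $M$, the subcomplex formed by the cells whose labels divide $M$ is empty or acyclic over $\sfk$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resolutions supported on graphs of complexes}
\label{sec:graphs}

In this section we glue resolutions along a graph. We first restate \cref{t:BS} for the ideal $J_\D$ in terms of the faces of $\D$.

\begin{definition}[{\bf Scaffolds}]
Let $X$ be a regular cell complex whose vertices are the facets of a simplicial complex $\D$. For a set $\rho$, let $X_\rho$ be the subcomplex of $X$ formed by the cells all of whose vertices contain $\rho$. We call $X$ a {\bf scaffold} of $\D$ if $X_\rho$ is contractible for every face $\rho$ of $\D$, including $\rho=\emptyset$.
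\end{definition}

Note that $X_\rho$ is empty when $\rho$ is not a face of $\D$.

\begin{lemma}\label{l:scaffold}
If $X$ is a scaffold of $\D$, then $X$ supports a free resolution of $J_\D$, and $\lambda(\D)\le\dim X$ over every field.
\end{lemma}

\begin{proof}
Label the vertex $F$ by $\m_F$. Given a monomial $M$, let $\rho=\{v\st x_v\nmid M\}$. Then $\m_F\mid M$ if and only if $\rho\subseteq F$, so the cells whose labels divide $M$ form $X_\rho$. Now apply \cref{t:BS} and \eqref{e:duality}.
\end{proof}

\begin{lemma}\label{l:tree}
Let $T$ be a graph, and let $X^b$ be pairwise disjoint contractible cell complexes indexed by the nodes $b$ of $T$. For each edge $ab$ of $T$, attach an edge joining a vertex of $X^a$ to a vertex of $X^b$. The resulting complex is homotopy equivalent to $T$. In particular, if $T$ is a forest, then this complex is contractible exactly when $T$ is connected.
\end{lemma}

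\begin{proof}
Shrinking a contractible subcomplex to a point is a homotopy equivalence \cite[Proposition~0.17]{H}. Shrinking each $X^b$ in turn leaves $T$.
\end{proof}

The last sentence of \cref{l:tree} resembles the quasi-tree criterion \cite[Theorem~3.6]{C}. We apply it in every multidegree but one.

\begin{theorem}[{\bf Criterion for a graph of complexes to have a scaffold}]\label{t:criterion}
Let $\D$ be a simplicial complex whose facets are partitioned into nonempty classes indexed by the nodes of a connected simple graph $D$. Let $\Theta_b$ be the complex generated by the facets in class $b$. For each edge $e=ab$ of $D$, choose a facet $G_e$ in class $a$ and a facet $G'_e$ in class $b$. For a set $\rho$, let $D_\rho$ be the subgraph of $D$ with
$$\text{nodes }\ \{b\st\rho\in\Theta_b\}\quad\text{and edges }\ \{e\st\rho\subseteq G_e\cap G_e'\}.$$
Suppose that every $\Theta_b$ has a scaffold of dimension at most $2$, and that $D_\rho$ is a tree for every nonempty face $\rho$ of $\D$. Then $\D$ has a scaffold of dimension at most $2$.
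\end{theorem}

\begin{proof}
Let $X^b$ be a scaffold of $\Theta_b$ of dimension at most $2$. Form $Y$ from the disjoint union of the $X^b$ by adding, for each edge $e$ of $D$, an edge $\tilde e$ from $G_e$ to $G'_e$.

Let $\rho$ be a face of $\D$. The complex $Y_\rho\cap X^b=X^b_\rho$ is contractible if $b$ is a node of $D_\rho$, and it is empty otherwise. The edge $\tilde e$ lies in $Y_\rho$ if and only if $e$ lies in $D_\rho$. By \cref{l:tree}, $Y_\rho$ is homotopy equivalent to $D_\rho$. So $Y_\rho$ is contractible whenever $\rho\ne\emptyset$.

It remains to repair $Y_\emptyset=Y$. Choose a spanning tree $T$ of $D$, and let $Y'\subseteq Y$ consist of all the $X^b$ and the edges $\tilde e$ with $e\in T$. By \cref{l:tree}, $Y'$ is contractible. For each edge $e\notin T$, join the ends of $\tilde e$ by a simple path in the $1$-skeleton of $Y'$. Together with $\tilde e$ this path forms a cycle $z_e$, along which we attach a $2$-cell. The resulting complex $Z$ is regular and has dimension at most $2$. Each edge $\tilde e$ with $e\notin T$ lies on exactly one $2$-cell, so $Z$ deformation retracts to $Y'$ and is contractible.

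Finally, let $\rho\neq\emptyset$, and suppose that one of the new $2$-cells lies in $Z_\rho$. Then its boundary $z_e$ lies in $Y_\rho$. Hence $D_\rho$ contains $e$, as well as a walk in $T$ between the ends of $e$. This is impossible, because $D_\rho$ is a tree or is empty. Therefore $Z_\rho=Y_\rho$ for all $\rho\ne\emptyset$, and $Z$ is a scaffold of $\D$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complex $\G\wr D$}
\label{sec:wreath}

We now describe an operation that meets the hypotheses of \cref{t:criterion} and enlarges the smallest free face.

\begin{notation}\label{n:setup}
Let $\G$ be a simplicial complex with vertex set $V$ and facets $F_1,\dots,F_m$, where $m\ge2$. In particular, each $F_i$ is nonempty and $\phi(\G)\ge1$.
\begin{itemize}
\item Let $D$ be a connected simple $2m$-regular graph with no cycle of length less than $9$. By a theorem of Erd\H os and Sachs~\cite{ES}, for all $k\ge2$ and $g\ge3$ there is a $k$-regular graph of girth at least $g$ with at most $k^g$ nodes. So we may choose $D$ with at most $(2m)^9$ nodes.
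\item Orient $D$ along an Euler tour, so that every node has $m$ incoming and $m$ outgoing edges. Name the heads of the edges leaving a node $a$ as $s_1(a),\dots,s_m(a)$, in any order.
\item For each node $a$, let $\G^a$ be a copy of $\G$, with vertex set $V^a$ and facets $F^a_1,\dots,F^a_m$. The sets $V^a$ are pairwise disjoint.
\end{itemize}
\end{notation}

\begin{definition}[{\bf The simplicial complex $\G\wr D$}]\label{d:wreath}
For each node $b$ of $D$ and each $i\in\{1,\dots,m\}$, set
$$\sigma_b=\bigcup_{(a,j)\,\st\, s_j(a)=b}F^a_j\quad\text{and}\quad G(b,i)=\sigma_b\cup F^b_i .$$
The {\bf block} at $b$ is the complex
$$\Theta_b=\tuple{G(b,1),\dots,G(b,m)},$$
which is the join of $\G^b$ with the simplex on $\sigma_b$. We define $\G\wr D$ to be the union of all the blocks. Its vertex set is $\bigcup_aV^a$.
\end{definition}

The set $\sigma_b$ is nonempty and disjoint from $V^b$. Since $D$ is simple, $\sigma_b\cap V^a$ equals $F^a_j$ if $b=s_j(a)$, and it is empty if there is no edge from $a$ to $b$.

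\begin{example}
Let $\G$ consist of two isolated vertices $v$ and $w$, so that $D$ is $4$-regular. Each $\sigma_b$ has two elements, and $\Theta_b$ is the quasi-tree formed by the triangles $\sigma_b\cup\{v^b\}$ and $\sigma_b\cup\{w^b\}$. The tip $v^b$ belongs to $\sigma_{s_1(b)}$, and the tip $w^b$ belongs to $\sigma_{s_2(b)}$. Thus every vertex of $\G\wr D$ lies in three facets. This is the complex described in the introduction.
\end{example}

\begin{lemma}\label{l:blocks}
Let $\rho$ be a nonempty face of $\G\wr D$.
\begin{enumerate}
\item[(i)] If $\rho$ meets at least two of the sets $V^a$, then $\rho$ lies in exactly one block.
\item[(ii)] If $\rho\subseteq V^a$, then $\rho$ is a face of $\G^a$. The blocks containing $\rho$ are $\Theta_a$ and the blocks $\Theta_{s_i(a)}$ with $\rho\subseteq F^a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that $\rho$ meets $V^a$ and $V^{a'}$ with $a\ne a'$, and that $\rho\in\Theta_b\cap\Theta_{b'}$ with $b\ne b'$. For each $x\in\{a,a'\}$ and $y\in\{b,b'\}$, either $x=y$ or there is an edge from $x$ to $y$. If $\{a,a'\}=\{b,b'\}$, this gives edges in both directions between $b$ and $b'$. If the two sets share exactly one node, it gives a triangle. If they are disjoint, it gives a cycle of length $4$. Each case contradicts the choice of $D$.

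For (ii), let $b\neq a$. Then $\rho\in\Theta_b$ if and only if $\rho\subseteq\sigma_b\cap V^a$, that is, if and only if $b=s_i(a)$ and $\rho\subseteq F^a_i$ for some $i$. Also $\rho\in\Theta_a$ if and only if $\rho\in\G^a$. Since $\rho$ lies in some block, it follows that $\rho\in\G^a$.
\end{proof}

\begin{proposition}[{\bf The facets and the scaffold of $\G\wr D$}]\label{p:scaffold}
The sets $G(b,i)$ are distinct, and they are the facets of $\G\wr D$. If $\G$ has a scaffold of dimension at most $2$, then so does $\G\wr D$.
\end{proposition}

\begin{proof}
The face $G(b,i)$ meets $V^b$ and at least one other $V^a$, so $\Theta_b$ is the only block containing it. Hence $G(b,i)\subseteq G(b',j)$ forces $b'=b$, and then $F_i\subseteq F_j$ forces $i=j$. This proves the first statement.

We apply \cref{t:criterion}, with the facets of $\Theta_b$ as the class $b$. For the edge $e$ from $a$ to $s_i(a)$ choose $G_e=G(a,i)$ and $G'_e=G(s_i(a),1)$. The face $G_e\cap G_e'$ contains $F^a_i$ and lies in two blocks, so it is contained in $V^a$ by \cref{l:blocks}(i). Thus
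$$G_e\cap G_e'=F^a_i .$$
By \cref{l:blocks}, for a nonempty face $\rho$ we then have:
\begin{equation}\label{e:stars}
D_\rho\ \text{ is }\
\begin{cases}
\text{a star with center $a$}&\text{if $\rho\subseteq V^a$,}\\
\text{a single node}&\text{otherwise.}
\end{cases}
\end{equation}
In both cases $D_\rho$ is a tree.

Let $X$ be a scaffold of $\G$, and let $X^b$ be a copy of $X$ in which the vertex $F_i$ is renamed $G(b,i)$. For $\rho\in\Theta_b$, the complex $X^b_\rho$ is a copy of $X_\tau$, where $\tau$ is the face of $\G$ corresponding to $\rho\cap V^b$. So $X^b$ is a scaffold of $\Theta_b$, and \cref{t:criterion} applies.
\end{proof}

\begin{proposition}[{\bf Free faces of $\G\wr D$}]\label{p:free}
We have $\phi(\G\wr D)=\phi(\G)+1$.
\end{proposition}

\begin{proof}
Let $\rho$ be a face of a block $\Theta_b$ with $|\rho|\le\phi(\G)$. We show that $\rho$ is not free.
\begin{itemize}
\item If $|\rho\cap V^b|<\phi(\G)$, then $\rho\cap V^b$ lies in two facets $F^b_i$ and $F^b_j$ of $\G^b$. So $\rho$ lies in both $G(b,i)$ and $G(b,j)$.
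\item Otherwise $\rho\subseteq V^b$. Then $\rho\subseteq F^b_i\subseteq\sigma_{s_i(b)}$ for some $i$, so $\rho$ lies in all $m\ge2$ facets of the block $\Theta_{s_i(b)}$.
\end{itemize}
Hence $\phi(\G\wr D)\ge\phi(\G)+1$.

For the reverse inequality, let $\tau$ be a free face of $\G^b$ with $\phi(\G)$ vertices, and let $u\in\sigma_b$. By \cref{l:blocks}(i), the face $\tau\cup\{u\}$ lies only in the block $\Theta_b$, and there it lies in exactly one facet.
\end{proof}

So far we have only used that $D$ has no cycles of length at most $4$. The larger girth is needed for the next statement.

\begin{proposition}[{\bf $\G\wr D$ is flag}]\label{p:flag}
If $\G$ is flag and its graph has no induced $4$-cycle, then the same holds for $\G\wr D$.
\end{proposition}

\begin{proof}
For a vertex $u$, write $D_u$ for the star $D_{\{u\}}$ in \eqref{e:stars}. Its nodes are the blocks containing $u$, so adjacent vertices have intersecting stars. We will use three facts.
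\begin{enumerate}
\item[(a)] Two non-adjacent vertices of a block $\Theta_b$ both lie in $V^b$, because $\Theta_b$ is the join of $\G^b$ with a simplex.
\item[(b)] The subcomplex of $\G\wr D$ induced on $V^b$ is $\G^b$, by \cref{l:blocks}(ii).
\item[(c)] Pairwise intersecting subtrees of a tree have a common node.
\end{enumerate}

Let $\rho$ be a nonempty set of pairwise adjacent vertices, and fix $u\in\rho$. Every star $D_w$ with $w\in\rho$ meets $D_u$, so it lies within distance $3$ of the center of $D_u$. The nodes within this distance induce a tree in $D$. By (c), the stars have a common node $b$, so $\rho\subseteq\sigma_b\cup V^b$. By (b) and the hypothesis, $\rho\cap V^b$ is a face of $\G^b$. Hence $\rho\in\Theta_b$, and $\G\wr D$ is flag.

Suppose that $u_1,u_2,u_3,u_4$ is an induced $4$-cycle. The union of the four stars $D_{u_i}$ is connected. A cycle in this union uses at most two edges from each star, so it would have length at most $8$. The union is therefore a tree. If $D_{u_1}$ and $D_{u_3}$ are disjoint, then the path between them lies in both $D_{u_2}$ and $D_{u_4}$. So, after relabeling, we may assume that $D_{u_1}$ and $D_{u_3}$ share a node $b$. By (a), $u_1,u_3\in V^b$, and $b$ is the only shared node. By (c), both $D_{u_2}$ and $D_{u_4}$ contain $b$, and then (a) gives $u_2,u_4\in V^b$. By (b) we have found an induced $4$-cycle in $\G^b$, a contradiction.
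\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $2$-Leray complex $\D_c$ without small free faces}
\label{sec:main}

We now iterate the construction of \cref{sec:wreath}.

\begin{definition}[{\bf The simplicial complex $\D_c$}]
Let $\D_0$ consist of two isolated vertices. Given $\D_c$, choose a graph $D$ as in \cref{n:setup} for $\G=\D_c$, subject to the stated bound on its size, and set $\D_{c+1}=\D_c\wr D$.
\end{definition}

The complex $\D_c$ depends on these choices, but the statements below hold for all of them.

\begin{theorem}[{\bf Main Result}]\label{t:main}
The following hold for every $c\ge0$.
\begin{enumerate}
\item Over every field, $\lambda(\D_c)\le2$, with equality if $c\ge1$.
\item $\phi(\D_c)=c+1$. In particular, $\D_c$ is not $c$-collapsible.
\item $\D_c$ is flag, and its graph has no induced $4$-cycle.
\item $\D_c$ has the same number of vertices as facets, and this number is less than $4^{10^c}$.
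\end{enumerate}
Consequently, there is no function $f$ such that every $d$-Leray complex is $f(d)$-collapsible.
\end{theorem}

\begin{proof}
The complex $\D_0$ is flag, has no $4$-cycle, and satisfies $\phi(\D_0)=1$. So (2) and (3) follow by induction from \cref{p:free,p:flag}.

An edge joining the two facets of $\D_0$ is a scaffold of $\D_0$. By \cref{p:scaffold}, every $\D_c$ has a scaffold of dimension at most $2$, and \cref{l:scaffold} gives $\lambda(\D_c)\le2$. If $c\ge1$, then $\gamma(\D_c)\ge\phi(\D_c)\ge2$, so \cref{t:wegner} rules out $\lambda(\D_c)\le1$. This proves (1).

For (4), let $m_c$ be the number of facets of $\D_c$. Each step multiplies both the number of vertices and the number of facets by the number of nodes of $D$, which is at most $(2m_c)^9$. Both numbers start at $2$, and $2m_{c+1}\le(2m_c)^{10}$. Hence $2m_c\le4^{10^c}$.
\end{proof}

\begin{remark}
The bound in \cref{t:main}(1) can also be checked without passing to ideals. Let $\D=\G\wr D$, and let $W$ be a set of vertices. Consider the sequence of integral simplicial chain complexes
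$$0\longrightarrow\bigoplus_{a,i}C\big(\tuple{F^a_i\cap W}\big)\longrightarrow\bigoplus_bC(\Theta_b|_W)\longrightarrow C(\D|_W)\longrightarrow0,$$
where the first map sends a chain on $F^a_i\cap W$ to the difference of its images in $\Theta_{s_i(a)}$ and $\Theta_a$. The part of this sequence spanned by a nonempty face $\rho$ is the augmented chain complex of the tree $D_\rho$, so the sequence is exact. Therefore $H_k(\D|_W)\cong\bigoplus_bH_k(\Theta_b|_W)$ for $k\ge2$. Each $\Theta_b|_W$ is a cone or an induced subcomplex of $\G^b$.
\end{remark}

We turn to the ideals attached to $\D_c$. The {\bf v-number} $\mathrm v(I)$ of a homogeneous ideal $I$ is the least degree of a form $g$ such that $(I:g)$ is prime~\cite{CSTVV}. Given an order $\m_1,\dots,\m_q$ on the minimal generators of a monomial ideal, the {\bf Lyubeznik complex} consists of the sets $\{i_0<\dots<i_t\}$ such that, for each $k$, no $\m_l$ with $l<i_k$ divides $\lcm(\m_{i_k},\dots,\m_{i_t})$. It supports a free resolution of the ideal~\cite{L}, whose length is the dimension of the complex.

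\begin{corollary}[{\bf The ideals of $\D_c$}]\label{c:ideals}
Let $c\ge1$, and set $I=I_{\D_c}$ and $J=J_{\D_c}$. The following hold over every field.
\begin{enumerate}
\item $I$ is the edge ideal of a graph, $\reg(I)=3$, and $\mathrm v(I)=c+1$.
\item $\pd(J)=2$, but every Lyubeznik resolution of $J$ has length at least $c+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\D_c$ is flag, $I$ is an edge ideal. The values of $\reg(I)$ and $\pd(J)$ come from \eqref{e:duality} and \cref{t:main}(1).

The ideal $(I:g)$ is the intersection of the $P_F$ that do not contain $g$. So it is prime if and only if $g$ lies outside exactly one $P_F$. In that case some monomial of $g$ has the same property, and its support is a free face. Conversely, the square-free monomial of a free face has this property. Thus $\mathrm v(I)=\phi(\D_c)=c+1$; compare \cite{JV,Ci}.

Now fix an order on the generators of $J$. Let $\m_F$ be the last one, and let $J'$ be the ideal generated by the others. Deleting the last vertex from the Lyubeznik complex of $J$ leaves the Lyubeznik complex of $J'$. The quotient of the two resolutions is therefore a free resolution of $J/J'\cong S/(J':\m_F)$, so its length is at least the height of $(J':\m_F)$. This colon ideal is generated by the monomials $\prod_{v\in F\setminus F'}x_v$, where $F'\ne F$ is a facet. If it is contained in the prime $(x_v\st v\in\rho)$, then $\rho\cap F$ lies in no facet other than $F$. Hence $\rho\cap F$ is free and $|\rho|\ge c+1$. So the height is at least $c+1$.
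\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds on collapsibility numbers}
\label{sec:bounds}

\cref{t:main} shows that $\lambda$ does not bound $\gamma$. In fact, \cref{t:wegner} describes the only constraints between the two numbers.

\begin{theorem}[{\bf The possible pairs $(\lambda,\gamma)$}]\label{t:pairs}
Let $d$ and $e$ be non-negative integers. There is a non-void simplicial complex $\D$ with $\lambda(\D)=d$ and $\gamma(\D)=e$ if and only if
$$d=e\le1\quad\text{or}\quad 2\le d\le e .$$
In each of these cases $\D$ can be chosen to be flag.
\end{theorem}

\begin{proof}
The condition is necessary by \cref{t:wegner}. A simplex realizes $(0,0)$, and $\D_0$ realizes $(1,1)$.

Let $2\le d\le e$. In a flag complex $\D$, the link of a vertex $v$ is an induced subcomplex of $\D\setminus v$. So \cref{l:standard} gives
\begin{equation}\label{e:step}
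\gamma(\D\setminus v)\le\gamma(\D)\le\gamma(\D\setminus v)+1 .
\end{equation}
Start with the disjoint union of $\D_{e-1}$ and $O_d$, and delete the vertices of $\D_{e-1}$ one at a time. Every complex in this sequence is flag. Each has Leray number $d$, because $\lambda(O_d)=d\ge2$ and $\lambda(\D_{e-1})\le2$. The first has collapsibility number at least $e$, by \cref{t:main} and \cref{l:standard}(i). The last is $O_d$, which has collapsibility number $d$ by \cref{e:cross}. By \eqref{e:step}, some complex in the sequence has collapsibility number exactly $e$.
\end{proof}

A large gap between $\lambda$ and $\gamma$ requires a large complex. The next result estimates how large. Its upper bound is an elementary greedy argument.

\begin{theorem}[{\bf Bounds in terms of the number of facets}]\label{t:growth}
For $d\ge2$ and $m\ge4$, let $\gamma_d(m)$ be the largest collapsibility number of a $d$-Leray complex with at most $m$ facets. Then
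$$\log_{10}\log_4m<\gamma_d(m)\le(d+1)\ln m .$$
\end{theorem}

\begin{proof}
For the lower bound, let $c=\lfloor\log_{10}\log_4m\rfloor$. By \cref{t:main}, $\D_c$ is $d$-Leray, has fewer than $m$ facets, and satisfies $\gamma(\D_c)\ge c+1$.

A minimal non-face $\tau$ induces a sphere of dimension $|\tau|-2$. So the minimal non-faces of a $d$-Leray complex have at most $d+1$ vertices, and this last property passes to links and deletions. We show by induction on the number of vertices that every complex $\D$ with this property and with $q\ge1$ facets has $\gamma(\D)\le(d+1)\ln q$.

If $q=1$, then the empty face is free and $\gamma(\D)=0$. Otherwise choose a minimal non-face $\tau$. Every facet misses a vertex of $\tau$, so some $v\in\tau$ lies in at most $qd/(d+1)$ facets. Thus $\lk_\D(v)$ has at most $qd/(d+1)$ facets, while $\D\setminus v$ has at most $q$. Since $(d+1)\ln(1+1/d)\ge1$, the claim follows from \cref{l:standard}(ii).
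\end{proof}

We have not determined the order of growth of $\gamma_d(m)$ within this range.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Good Covers: Does the dimension bound collapsibility?}
\label{sec:covers}

A {\bf good cover} in $\RR^d$ is a finite family of open sets such that the intersection of every nonempty subfamily is empty or contractible. Its {\bf nerve} is the simplicial complex formed by the subfamilies with nonempty intersection. After Tancer's counterexample~\cite{T2} to Wegner's conjecture, one might still hope that these nerves are $f(d)$-collapsible for some function $f$. We show that this fails for $d=3$. The proof repeats the gluing of \cref{t:criterion} in space, with cubes and arcs in place of scaffolds and edges.

\begin{definition}[{\bf Models}]
A {\bf model} of a simplicial complex $\D$ consists of a solid cube $C\subset\RR^3$ and compact polyhedra $Q_v\subseteq C$, one for each vertex $v$, with the following properties. For a nonempty set $\rho$ of vertices, put $Q_\rho=\bigcap_{v\in\rho}Q_v$.
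\begin{enumerate}
\item $Q_\rho$ is contractible if $\rho\in\D$, and it is empty otherwise.
\item $Q_F$ meets the boundary $\partial C$ for every facet $F$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:model}
In the setting of \cref{n:setup}, if $\G$ has a model, then so does $\G\wr D$.
\end{lemma}

\begin{proof}
In the interior of a cube $C$, place pairwise disjoint cubes $C^a$, one for each node $a$ of $D$. Let $C^a$ carry a model $(Q_v)_{v\in V^a}$ of $\G^a$. Choose points $p^a_i\in Q_{F^a_i}\cap\partial C^a$. For fixed $a$ these points are distinct, because the union of two facets is not a face.

For each $a$ and $i$, choose two polygonal arcs starting at $p^a_i$: an arc $\alpha^a_i$ ending on $\partial C^{s_i(a)}$, and an arc $\beta^a_i$ ending on $\partial C$. By general position in $\RR^3$, we may assume that the interiors of all these arcs are pairwise disjoint and lie in the interior of $C$, outside the small cubes. We may also assume that their far ends are distinct from one another and from the points $p^b_j$.

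Set
$$\widehat C^{\,b}=C^b\cup\bigcup_{i=1}^m\beta^b_i
\quad\text{and}\quad
\widehat Q_v=Q_v\cup\bigcup_{i\,\st\, v\in F^b_i}\beta^b_i\quad\text{for }v\in V^b .$$
The sets $\widehat C^{\,b}$ are contractible and pairwise disjoint. For $\emptyset\ne\tau\subseteq V^b$, the set $\widehat Q_\tau=\bigcap_{v\in\tau}\widehat Q_v$ is obtained from $Q_\tau$ by attaching, at one end, the arcs $\beta^b_i$ with $\tau\subseteq F^b_i$. So it is contractible if $\tau\in\G^b$, and it is empty otherwise.

For $v\in V^a$ define
$$R_v=\widehat Q_v\cup\bigcup_{i\,\st\, v\in F^a_i}\big(\alpha^a_i\cup\widehat C^{\,s_i(a)}\big).$$
Then $R_v\cap\widehat C^{\,b}$ equals $\widehat C^{\,b}$ if $v\in\sigma_b$, equals $\widehat Q_v$ if $v\in V^b$, and is empty otherwise. Moreover, $R_v$ contains the arc $\alpha^b_i$ if $v\in F^b_i$, and it misses the interior of this arc otherwise.

Let $\rho$ be a nonempty set of vertices, and put $R_\rho=\bigcap_{v\in\rho}R_v$. By the previous paragraph,
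$$R_\rho\cap\widehat C^{\,b}=
\begin{cases}
\widehat C^{\,b}&\text{if }\rho\subseteq\sigma_b,\\
\widehat Q_{\rho\cap V^b}&\text{if }\rho\in\Theta_b\text{ and }\rho\not\subseteq\sigma_b,\\
\emptyset&\text{if }\rho\notin\Theta_b,
\end{cases}$$
and the rest of $R_\rho$ consists of the arcs $\alpha^b_i$ with $\rho\subseteq F^b_i$. If $\rho$ is not a face of $\G\wr D$, then $R_\rho$ is empty. If $\rho$ is a face, then $R_\rho$ consists of disjoint contractible polyhedra indexed by the nodes of $D_\rho$, joined by arcs indexed by the edges of $D_\rho$. By \eqref{e:stars} and \cref{l:tree}, $R_\rho$ is contractible.

Finally, the far end of $\beta^b_i$ lies in $R_{G(b,i)}\cap\partial C$. So the polyhedra $R_v$ form a model of $\G\wr D$.
\end{proof}

\begin{theorem}[{\bf Good covers with arbitrarily large collapsibility number}]\label{t:cover}
For every $c\ge0$, the complex $\D_c$ is the nerve of a good cover in $\RR^3$. In particular, there is no $c$ such that all nerves of good covers in $\RR^3$ are $c$-collapsible.
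\end{theorem}

\begin{proof}
Two distinct points on the boundary of a cube form a model of $\D_0$. By \cref{l:model}, $\D_c$ has a model $(Q_v)$.

Triangulate $\RR^3$ so that every $Q_v$ is a subcomplex. For a subcomplex $A$, let $U(A)$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the simplices of $A$. This set is open and deformation retracts to $A$. A point in the open simplex given by a chain $\tau_0\subset\dots\subset\tau_k$ lies in $U(A)$ if and only if $\tau_0\in A$. Hence $U(A)\cap U(B)=U(A\cap B)$ for all subcomplexes $A$ and $B$. The sets $U(Q_v)$ therefore form a good cover with nerve $\D_c$, and \cref{t:main}(2) finishes the proof.
\end{proof}

Taking products with $\RR^{d-3}$ gives the same conclusion in every dimension $d\ge3$. Our construction needs the third dimension to keep the arcs apart, and we do not know whether the collapsibility numbers of good covers in the plane are bounded.

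\end{document}
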